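\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\MM}{\mathbb M}
\newcommand{\BB}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rest}{{\upharpoonright}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\Large Mad families, transcendence bases and the Boolean prime ideal theorem}

\bigskip
\textbf{\small Abstract}

{\small The Boolean prime ideal theorem does not imply the existence of a mad family, even together with $DC$ and a transcendence basis for the reals. No large cardinals are needed for this. Given an inaccessible cardinal, one can also arrange that there is no $\omega_1$-sequence of distinct reals.}\footnote{2020 Mathematics Subject Classification: 03E25, 03E35, 03E40, 06E05, 12F20.

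Keywords: Boolean prime ideal theorem, mad family, transcendence basis, dependent choice, amalgamation.}
\end{center}

\textbf{\large Introduction}

Many of the classical sets of reals provided by the axiom of choice come from one of two arguments. The first is compactness, which gives nonprincipal ultrafilters, non-measurable sets and, through the Hahn--Banach theorem, the Banach--Tarski paradox ([Pa]). Its full strength is expressed by the Boolean prime ideal theorem ($BPI$): every nontrivial Boolean algebra has an ultrafilter. The second is maximality, which gives transcendence bases and mad families, i.e.\ infinite maximal families of pairwise almost disjoint infinite subsets of $\omega$. One would like to know which of these objects can be obtained from which over $ZF+DC$. Horowitz and Shelah showed in [HwSh:1093] that a transcendence basis for the reals does not yield a well-ordering of the reals. The other results closest to ours are the following.

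\textbf{Theorem ([Pi], extending [HaLe]):} $ZF+DC+BPI$ does not imply the axiom of choice.

\textbf{Theorem ([HwSh:1090]):} $ZF+DC+$``there are no mad families'' is consistent relative to $ZFC$. (Earlier, [Ma] used a Mahlo cardinal and [To] an inaccessible.)

\textbf{Theorem ([LaZa]):} Relative to an inaccessible cardinal, $ZF+DC+$``there are no mad families'' is consistent with a nonprincipal ultrafilter on $\omega$, and also with a transcendence basis for the reals.

The last result adds one object of a prescribed kind to Solovay's model. In contrast, $BPI$ demands an ultrafilter on every Boolean algebra of the final model, including the algebras defined from the ultrafilters already added. Its relation to Vitali sets was recently studied in [KoZa] and [Za]. For mad families the corresponding problem has, to our knowledge, remained open.

\textbf{Question:} Does $ZF+DC+BPI$ prove that there is a mad family?

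It does not, even if a transcendence basis is available as well.

\textbf{Main result:} A. If $ZFC$ is consistent, then so is the theory $ZF+DC+BPI+$``the reals have a transcendence basis''$+$``there are no mad families''.

B. If $ZFC+$``there is an inaccessible cardinal'' is consistent, then so is the theory in (A) together with ``there is no $\omega_1$-sequence of distinct reals''.

A well-ordering of the reals yields a mad family. Hence (A) gives, in a single model, all the results quoted above from [HwSh:1093], [Pi], [HwSh:1090] and [LaZa], the last without the inaccessible. In (B) the inaccessible is necessary, since by Specker's classical argument that theory makes $\omega_1$ inaccessible in $L$.

Our model is a symmetric extension by an iteration along a homogeneous well-founded structure. Over each support we diagonalize all ultrafilters on $\omega$, and each larger support has mutually generic copies over it. This rules out mad families. Supports must be infinite for $DC$ to hold, but any two of them meet in a finitely generated set. The main work is an amalgamation claim, which uses this finiteness to show that every maximal invariant filter is an ultrafilter. The resulting invariant ultrafilters are then used to construct the transcendence basis.

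Several ingredients are borrowed. Iteration along a well-founded partial order goes back to [He]. The use of mutual genericity against mad families follows [LaZa]. Obtaining $DC$ by adding enumerations of earlier objects is an idea of [Pi], and moving a sequence of supports into a single support is the method of [KaSc]. Maximal invariant filters have been the usual route to $BPI$ since Halpern's work (see [HaLe] and [Ra]), but our proof that they are prime uses no Ramsey or Halpern--L\"auchli theorem. Building a basis one support at a time follows [BSWY].

We assume familiarity with iterated forcing and symmetric extensions, as in [Je]. We write $p\le q$ when $q$ is the stronger condition.

\bigskip
\textbf{\large Proof of the main result}

\textbf{Hypothesis 1:} We work in a model $V$ of $ZFC$, and fix a cardinal $\kappa$ and a definition of a forcing notion $\MM$ in one of two ways, according to the two parts of the main result.

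A. $\kappa=\aleph_1$, and $\MM$ is the finite support product of the Mathias--Prikry forcings of all nonprincipal ultrafilters on $\omega$.

B. $\kappa$ is inaccessible and $\MM=\mathrm{Coll}(\omega,\mathcal P(\omega))$.

In both cases $\MM$ adds an infinite pseudo-intersection to each nonprincipal ultrafilter on $\omega$ of the model in which it is computed.

\textbf{Definition 2:} Let $J$ be a structure with unary functions $F_\xi$ $(\xi<\kappa)$.

a. A subset of $J$ is \emph{closed} if it is closed under all the $F_\xi$, and $\cl(a)$ is the closure of $\{a\}$. A \emph{support} is a finite, possibly empty, union of sets of the form $\cl(a)$. We let $J_{<a}=\cl(a)\setminus\{a\}$.

b. $J$ is a \emph{frame} if every $\cl(a)$ has size $<\kappa$, the relation ``$b\in J_{<a}$'' is well-founded, and the intersection of any two supports is a support. The rank of $a$ in this relation is denoted by $\rk(a)$.

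In a frame, every $J_{<a}$ is closed and every closed subset is a frame. As the functions are unary, unions of closed sets are closed.

\textbf{Claim 3:} There is a frame $I$ with the following properties, where $\Gamma=\mathrm{Aut}(I)$ and $\Gamma_A$ is the pointwise stabilizer of $A$.

a. Every isomorphism between supports of $I$ extends to a member of $\Gamma$.

b. If a support $A\subseteq I$ is a closed subset of a finitely generated frame $C$, then $C$ embeds into $I$ over $A$.

c. If $A\subseteq B$ are supports and $X\in[I]^{<\kappa}$, then $\pi(B\setminus A)\cap X=\emptyset$ for some $\pi\in\Gamma_A$.

d. If $A$ is a support and $J\supseteq A$ is a closed subset of $I$ of size $<\kappa$, then for some $e\in I$ there is an isomorphism $h:J\to I_{<e}$ which is the identity on $A$.

\textbf{Proof:} Call a closed subset of a frame \emph{tame} if it meets every support in a support. In particular, supports are tame. Let $I_0$ be the disjoint union of one copy of each finitely generated frame. Given $I_n$, take $\kappa$ new copies of $I_n$ for each isomorphism $\varphi$ between tame subsets of $I_n$. Glue each of these to $I_n$ by identifying its copy of $a\in\dom(\varphi)$ with $\varphi(a)$, and call the result $I_{n+1}$.

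Since the domains are tame, every support of $I_{n+1}$ meets $I_n$ in a support. Different copies meet only inside $I_n$, so $I_{n+1}$ is a frame in which $I_n$ is tame. Since the ranges are tame, each copy is tame in $I_{n+1}$ as well. Let $I=\bigcup_n I_n$.

Every isomorphism between tame subsets of $I_n$ now extends to one between tame subsets of $I_{n+1}$ whose domain is $I_n$. Applying this alternately to a map and to its inverse gives (a). For (b), embed $C$ into $I_0$ and use (a). For (c), choose $n$ with $B\subseteq I_n$. The copies glued along $\mathrm{id}_A$ contain $\kappa$ copies of $B$ which pairwise meet in $A$. One of them avoids $X\setminus A$, and (a) applies. For (d), adjoin to $J$ a point $e$ such that $(F_\xi(e):\xi<\kappa)$ lists $J\cup\{e\}$, and apply (b) to this frame. $\square$

We fix such an $I$. From now on, closed sets and supports are those of $I$ unless stated otherwise.

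\textbf{Definition 4:} a. For closed $J$ we define $\QQ_J$ by recursion on the ranks. A condition is a finite function $r$ with $\dom(r)\subseteq J$ such that each $r(a)$ is a $\QQ_{I_{<a}}$-name for a condition in $\MM$, as computed in the extension by $\QQ_{I_{<a}}$. To obtain a set, we use only the first $\omega+\omega$ levels of the hierarchy of names. We let $r\le s$ iff $\dom(r)\subseteq\dom(s)$ and $s\rest I_{<a}\Vdash r(a)\le s(a)$ for every $a\in\dom(r)$.

b. Fix a regular $\theta>2^{|\QQ_I|+\kappa}$. A \emph{labelling} is a function from a member of $[I]^{<\kappa}$ into ${}^{<\theta}\kappa$. We let $\ell\le\ell'$ iff $\dom(\ell)\subseteq\dom(\ell')$ and $\ell(a)\subseteq\ell'(a)$ for all $a\in\dom(\ell)$. $\LL$ is the set of labellings whose domain is contained in a support.

c. $\PP=\LL\times\QQ_I$. We write $p=(\ell_p,r_p)$, identify $r\in\QQ_I$ with $(\emptyset,r)$, and apply restrictions and unions to both coordinates. For a support $A$ we let $\PP_A=\{p\in\PP:p=p\rest A\}$.

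An isomorphism $J\to J'$ of closed sets induces an isomorphism $\QQ_J\to\QQ_{J'}$. In particular $\Gamma$ acts on $\PP$, and the action of $\pi$ on $\PP_A$ depends only on $\pi\rest A$.

\textbf{Observation 5:} a. Let $J,J'$ be closed. If $p\rest J\le q=q\rest J$, then $q\cup p\rest(I\setminus J)$ is above $p$ and $q$. Any condition above $p\rest J$ and $p\rest J'$ is above $p\rest(J\cup J')$.

b. $\QQ_J\lessdot\QQ_I$ for closed $J$, and $\PP_A\lessdot\PP$ for supports $A$. If $B,B'$ are supports, then the generics for $\QQ_B$ and $\QQ_{B'}$ are mutually generic over the extension by $\QQ_{B\cap B'}$.

c. $\QQ_I$ is $\kappa$-cc.

\textbf{Proof:} Clause (a) holds because the order is defined coordinatewise. It shows that restriction is a projection. It also shows that, over a generic for $\QQ_{B\cap B'}$, the map $r\mapsto(r\rest B,r\rest B')$ embeds the quotient of $\QQ_{B\cup B'}$ densely into the product of the quotients of $\QQ_B$ and $\QQ_{B'}$. This gives (b).

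For (c), well-order $I$ so that ranks do not decrease. The initial segments are closed, and they present $\QQ_I$ as a finite support iteration whose iterand at $a$ is the $\MM$ of the extension by $\QQ_{I_{<a}}$. In case (A) this is a finite support product of $\sigma$-centered forcings, so it is ccc in any larger model. In case (B) it has size $<\kappa$, by induction on $\rk(a)$. Finite support iterations preserve the $\kappa$-cc. $\square$

\textbf{Definition 6:} Let $G\subseteq\PP$ be generic over $V$, let $H=G\cap\QQ_I$, and let $M_A=V[H\cap\QQ_A]$. Let $N\models ZF$ be the symmetric extension determined by $\Gamma$ and the filter generated by the groups $\Gamma_A$, for supports $A$. Note that $M_A\subseteq N$.

By a \emph{name} we now mean a hereditarily symmetric $\PP$-name, and formulas forced in $\PP$ are interpreted in $N$. A name is \emph{supported by} $A$ if $\Gamma_A$ fixes it. Anything defined in $N$ from objects with names supported by $A$ has such a name as well.

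\textbf{Claim 7:} a. If $p$ forces a statement about names supported by $A$, then so does $p\rest A$.

b. A real with a name supported by $A$ belongs to $M_A$. If a set of reals $X$ has a name supported by $A$, then $X\cap M_A\in M_A$.

\textbf{Proof:} a. Suppose that $q\ge p\rest A$ forces the negation. Take a support $B\supseteq A$ with $p,q\in\PP_B$, and $\pi\in\Gamma_A$ with $\pi B\cap B=A$. Then $\pi p$ forces the statement and $(\pi p)\rest B=p\rest A\le q$. By Observation 5(a), $\pi p$ and $q$ are compatible, a contradiction.

b. By (a), both the real and $X\cap M_A$ belong to $V[G\cap\PP_A]$. The forcing $\PP_A$ is the product of $\QQ_A$ with a $(<\theta)$-closed forcing. By Easton's lemma, the latter adds no sequences of length $<\theta$ over $M_A$, and $M_A$ has fewer than $\theta$ reals. $\square$

\textbf{Claim 8:} $N\models DC$.

\textbf{Proof:} Let $p$ force that $\dot R$ is a relation on $\dot X\ne\emptyset$ in which every element has a successor. Let $A$ support both names, with $p\in\PP_A$. We shall find a labelling $\ell\ge\ell_p$ and, for $n<\omega$, antichains $S_n\subseteq\QQ_I$ which are maximal above $r_p$, each refining the previous one. For every $r\in S_n$ we shall also choose a name $\tau_{n,r}$ and a support $B_{n,r}\supseteq A\cup\dom(r)$ of this name, such that:

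$(*)$ $(\ell\rest B_{n,r},r)\Vdash\tau_{n,r}\in\dot X$. If $n>0$ and $r^-$ is the member of $S_{n-1}$ below $r$, then $B_{n-1,r^-}\subseteq B_{n,r}$ and the same condition forces $\tau_{n-1,r^-}\,\dot R\,\tau_{n,r}$.

We choose the members of $S_n$ one at a time, increasing $\ell$ as we go and taking upper bounds at limits. Suppose that the antichain chosen so far is not maximal above $r_p$. Pick $r'\ge r_p$ incompatible with all of its members and, if $n>0$, above some $r^-\in S_{n-1}$. Let $B'$ be a support containing $A$, $\dom(r')$ and, if $n>0$, $B_{n-1,r^-}$. Some $(\ell',r)\ge(\ell\rest B',r')$ forces the required statement about some name $\tau$. Let $B\supseteq B'$ support $\tau$, with $(\ell',r)\in\PP_B$. Applying a member of $\Gamma_{B'}$, we may assume by Claim 3(c) that $B\setminus B'$ is disjoint from $\dom(\ell)$. Then $\ell$ and $\ell'$ have a common extension, which becomes the new $\ell$, and we add $r$ to $S_n$ together with $\tau$ and $B$. By the $\kappa$-cc, each $S_n$ is completed in fewer than $\kappa$ steps.

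Let $J$ be a closed set of size $<\kappa$ containing $\dom(\ell)$ and all the $B_{n,r}$, and let $h:J\to I_{<e}$ be as in Claim 3(d). The domain of $h\ell$ is contained in $\cl(e)$, so $q=(h\ell,r_p)$ is a condition above $p$. Each $hS_n$ is a maximal antichain above $r_p$ in $\QQ_{I_{<e}}$, and hence in $\QQ_I$. Choose $\pi_{n,r}\in\Gamma$ extending $h\rest B_{n,r}$, and let $\dot f$ be the natural name such that $hr$ forces $\dot f(n)=\pi_{n,r}\tau_{n,r}$ for all $r\in S_n$. This name is supported by $\cl(e)$. The automorphism $\pi_{n,r}$ fixes $\dot R$ and agrees with $\pi_{n-1,r^-}$ on $B_{n-1,r^-}$. Therefore, by $(*)$, $q$ forces that $\dot f$ is an infinite $\dot R$-chain. $\square$

\textbf{Claim 9:} a. There are no mad families in $N$.

b. In case (B), there is no $\omega_1$-sequence of distinct reals in $N$.

\textbf{Proof:} a. Let $\cA\in N$ be an infinite almost disjoint family, with a name $\dot\cA$ supported by $A$. No finite union of its members is cofinite, and $\cA\cap M_A\in M_A$. So $M_A$ has a nonprincipal ultrafilter $D$ on $\omega$ which is disjoint from $\cA$. By Claim 3(d) there is $e$ with $I_{<e}=A$, so $D$ has an infinite pseudo-intersection in $M_{\cl(e)}\subseteq N$. It therefore suffices to show that every $y\in\cA$ is disjoint from some member of $D$.

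Suppose that $y\in\cA$ meets every member of $D$. Then $y\notin M_A$. Choose a support $B\supseteq A$, a $\QQ_B$-name $\dot y$ for $y$ and a $\QQ_A$-name $\dot D$ for $D$. Take $p\in G\cap\PP_B$ forcing that $\dot\cA$ is almost disjoint and contains $\dot y$. We may assume that $r_p$ forces in $\QQ_B$ that $\dot D$ is a nonprincipal ultrafilter of $M_A$, that $\dot y\notin M_A$, and that $\dot y$ meets every member of $\dot D$.

Take $\pi\in\Gamma_A$ with $\pi B\cap B=A$. As $p$ and $\pi p$ are compatible, we may replace $G$ by a generic filter containing both, and reinterpret the names. Now $y$ and $y'=(\pi\dot y)[G]$ belong to $\cA$. They are the values of $\dot y$ under two filters on $\QQ_B/(H\cap\QQ_A)$ which contain $r_p$ and are mutually generic over $M_A$.

For $s\ge r_p$ in this quotient let $T_s=\{k:s\nVdash k\notin\dot y\}\in M_A$. Since $s$ forces $\dot y\subseteq T_s$, we have $T_s\in D$. Thus $T_s\cap T_{s'}$ is always infinite, and any pair $(s,s')$ can be extended to put an arbitrarily large number into both values of $\dot y$. Hence $y\cap y'$ is infinite, so $y=y'$. By mutual genericity $y\in M_A$, a contradiction.

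b. If a well-ordered sequence of reals has a name supported by $A$, then its terms lie in $M_A$ by Claim 7(b). For $e$ as above, the set of reals of $M_A$ is countable in $M_{\cl(e)}\subseteq N$. $\square$

We turn to $BPI$. Fix a name $\dot\BB$, supported by $E$, which is forced to be a nontrivial Boolean algebra. Call a name an \emph{element} if it is forced to belong to $\dot\BB$. Up to forced equality there is only a set of elements. By Zorn's lemma there is a maximal $\Gamma_E$-invariant set $\Phi$ of pairs $(c,p)$, with $c$ an element and $p\in\PP$, such that $\Phi$, read as a name, is forced to generate a proper filter. \emph{Until Conclusion 13, equations between elements are understood modulo this filter}, whose name is supported by $E$. We shall show that every element is forced to equal $0$ or $1$.

\textbf{Definition 10:} a. A \emph{requirement} is a tuple $(B,W,p,c)$ where $E\subseteq W\subseteq B$ are supports, $p\in\PP_B$, and $c$ is an element supported by $B$.

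b. Let $U$ be a support with $E\subseteq U\subseteq W$. A \emph{$U$-family} for this requirement is a sequence $\pi_1,\dots,\pi_n\in\Gamma_U$ $(n\ge1)$ such that
\[
\pi_i(B\setminus W)\cap\pi_jB=\emptyset\qquad\text{whenever }i\ne j.
\]
The requirement is \emph{$U$-consistent} if for every $U$-family, every condition above $\pi_1p,\dots,\pi_np$ forces $\bigwedge_i\pi_ic\ne0$.

c. A condition $p$ \emph{isolates $U$ in $B$} if $U\subseteq B\subseteq\dom(\ell_p)$, and the sequences $\ell_p(a)$ and $\ell_p(b)$ are incomparable whenever $a\in U$ and $b\in B\setminus\{a\}$.

d. A support $U\supseteq E$ is \emph{good} if $p\Vdash c=1$ whenever $(B,B,p,c)$ is $U$-consistent and $p$ isolates $U$ in $B$.

Thus $W$ is the part of $B$ on which its copies may overlap, and consistency is preserved when $W$ is decreased. Note that $E$ is good. Indeed, if $(B,B,p,c)$ is $E$-consistent, then adding the $\Gamma_E$-orbit of $(c,p)$ to $\Phi$ keeps the filter proper, so $p\Vdash c=1$ by maximality.

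\textbf{Claim 11:} Suppose that $U$ is good, that $U^+,W\subseteq B$ are supports with $W\cap U^+=U$, and that $(B,W\cup U^+,p,c)$ is $U^+$-consistent.

a. Let $K$ be a support with $K\cap B=W$, let $s\in\PP_K$ isolate $U$ in $K$, and let $d$ be an element supported by $K$ such that $s\Vdash d\ne0$. Then every condition above $p$ and $s$ forces $c\wedge d\ne0$.

b. If $p$ isolates $U$ in $B$, then $(B,W,p,c)$ is $U$-consistent.

\textbf{Proof:} a. Otherwise, by Claim 7(a), some $t\in\PP_{K\cup B}$ above $p$ and $s$ forces $c\wedge d=0$. Let $s'=t\rest K$. We shall show that $(K,K,s',\neg d)$ is $U$-consistent. As $U$ is good, this gives $s'\Vdash d=0$, contradicting $s\le s'$.

Suppose then that $\pi_1,\dots,\pi_n\in\Gamma_U$, and that some $q$ above all the $\pi_is'$ forces $\bigwedge_i\neg\pi_id=0$. Let $J$ be a support containing all the $\pi_iK$, with $q\in\PP_J$. By applying a single member of $\Gamma_U$ to $J$, $q$ and the $\pi_i$, we may assume that $J\cap U^+=U$. We also have $K\cap U^+=U$, so each map $(\pi_i\rest K)\cup\mathrm{id}_{U^+}$ is an isomorphism between supports. By Claim 3(a) and (c), we can successively extend these maps to $\rho_i\in\Gamma$ such that
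\[
\rho_i\bigl(B\setminus(W\cup U^+)\bigr)\cap J_i=\emptyset,\qquad\text{where }J_i=J\cup U^+\cup\bigcup_{j<i}\rho_jB.
\]
Then $\rho_1,\dots,\rho_n$ is a $U^+$-family for $(B,W\cup U^+,p,c)$.

We now use Observation 5(a) repeatedly. First, $q$ is above $t\rest U=(t\rest U^+)\rest J$, so $q$ and $t\rest U^+$ have a common extension in $\PP_{J_1}$. Next, $(\rho_it)\rest J_i=\pi_is'\cup t\rest U^+$, so we can add the conditions $\rho_it$ one after another. We obtain $q'$ above $q$ and all the $\rho_it$.

By $U^+$-consistency, $q'\Vdash\bigwedge_i\rho_ic\ne0$. As $\rho_id=\pi_id$, the choice of $t$ gives $q'\Vdash\rho_ic\le\neg\pi_id$ for every $i$. This contradicts the choice of $q$.

b. We argue by induction on the length of a $U$-family $\pi_1,\dots,\pi_n$. Composing with $\pi_n^{-1}$, we may assume that $\pi_n=\mathrm{id}$. Let $q$ be above all the $\pi_ip$, and put
\[
K=W\cup\bigcup_{i<n}\pi_iB,\qquad s=q\rest K,\qquad d=\bigwedge_{i<n}\pi_ic.
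\]
Then $K\cap B=W$, and $s\Vdash d\ne0$ by the induction hypothesis (for $n=1$ we have $d=1$). Every $\pi_ip$ isolates $U$ in $\pi_iB$, so $s$ isolates $U$ in $K$. Now apply (a). $\square$

The next claim says that if the copies of a requirement are consistent when they share a support, then they remain so when that support is allowed to vary.

\textbf{Main amalgamation claim 12:} Let $U\subseteq U^+$ be supports, with $U$ good.

a. If $(B,W,p,c)$ is $U^+$-consistent and $p$ isolates $U^+$ in $B$, then $(B,W,p,c)$ is $U$-consistent.

b. $U^+$ is good.

\textbf{Proof:} A condition isolating $U^+$ also isolates $U$, so (a) implies (b) for any given pair. We prove by induction on $\alpha$ that the claim holds for all pairs in which $U^+$ is generated by $U$ and finitely many points of rank $<\alpha$. Only the step from $\alpha$ to $\alpha+1$ needs an argument. Using both clauses, we can add the generators one at a time. So we may assume that $U^+=U\cup\cl(y)$, where $y\notin U$ and $\rk(y)\le\alpha$.

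Let $\pi_1,\dots,\pi_n$ be a $U$-family for $(B,W,p,c)$ and let $q$ be above all the $\pi_ip$. Let $y_1,\dots,y_m$ list the distinct points among the $\pi_iy$, and let $e_l=\{i:\pi_iy=y_l\}$. The $\pi_i$ with $i\in e_l$ agree on $U^+$, and map it onto $U_l=U\cup\cl(y_l)$. Put
\[
B_l=\bigcup_{i\in e_l}\pi_iB,\qquad W_l=\bigcup_{i\in e_l}\pi_iW,\qquad p_l=q\rest B_l,\qquad c_l=\bigwedge_{i\in e_l}\pi_ic.
\]
For $i\in e_l$ the condition $\pi_ip$ isolates $U_l$ in $\pi_iB$, so $p_l$ isolates $U_l$ in $B_l$.

\textbf{Subclaim:} $(B_l,W_l,p_l,c_l)$ is $U_l$-consistent.

Proof of Subclaim: Let $\sigma_1,\dots,\sigma_k$ be a $U_l$-family for it. For $i\in e_l$ we have $\pi_i(B\setminus W)\subseteq B_l\setminus W_l$. Therefore $\sigma_j\pi_i(B\setminus W)\cap\sigma_{j'}\pi_{i'}B=\emptyset$ whenever $i,i'\in e_l$ and $(j,i)\ne(j',i')$. All these maps $\sigma_j\pi_i$ agree on $U^+$. After composing them with the inverse of one of them, we get a $U^+$-family for $(B,W,p,c)$. Any condition above all the $\sigma_jp_l$ is above all the $\sigma_j\pi_ip$, and hence forces $\bigwedge_j\sigma_jc_l\ne0$. This proves the subclaim.

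We now show by induction on $l\le m$ that $q\Vdash c_1\wedge\dots\wedge c_l\ne0$. The case $l=m$ is what we need. Put
\[
K=U\cup\bigcup_{k<l}B_k,\qquad X=K\cap B_l,\qquad S=X\cap U_l.
\]
As the $\pi_i$ form a $U$-family, $X\subseteq W_l$.

The crucial point is that $y_l\notin K$. Certainly $y_l\notin U$. Suppose that $y_l=\pi_jb$ with $b\in B$. Then $\ell_q(y_l)$ extends both $\ell_p(y)$ and $\ell_p(b)$. Since $p$ isolates $U^+$, we get $b=y$, and so $j\in e_l$.

It follows that $S$ is the union of $U$ and the support $X\cap\cl(y_l)$, whose points have rank $<\alpha$. By the induction hypothesis on $\alpha$, the claim holds for the pair $U\subseteq S$. In particular $S$ is good.

By the subclaim, $(B_l,X\cup U_l,p_l,c_l)$ is $U_l$-consistent. Apply Claim 11(b) with $S,U_l,X$ in the roles of $U,U^+,W$. It shows that $(B_l,X,p_l,c_l)$ is $S$-consistent. By clause (a) for the pair $U\subseteq S$, this requirement is $U$-consistent.

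Finally, let $s=q\rest K$ and $d=\bigwedge_{k<l}c_k$. Then $s$ isolates $U$ in $K$, and $s\Vdash d\ne0$ by the induction hypothesis on $l$ and Claim 7(a). Claim 11(a), applied to $(B_l,X,p_l,c_l)$ with $U$ in the roles of both $U$ and $U^+$, gives $q\Vdash c_l\wedge d\ne0$. $\square$

\textbf{Conclusion 13:} If a name supported by $E$ is forced to be a nontrivial Boolean algebra, then some name supported by $E$ is forced to be an ultrafilter on it. In particular, $N\models BPI$.

\textbf{Proof:} Since $E$ is good, every support containing $E$ is good by Claim 12. Let $c$ be an element, supported by $B\supseteq E$. Consider the conditions $p\in\PP_B$ which isolate $B$ in $B$ and decide ``$c=0$''. They are dense in $\PP_B$: use Claim 7(a), then extend the labels of the points of $B$ to a common length and append distinct ordinals. If such a $p$ forces $c\ne0$, then $(B,B,p,c)$ is $B$-consistent, because $\Gamma_B$ fixes $p$ and $c$. Hence $p\Vdash c=1$. So $\Phi$ is forced to generate an ultrafilter. $\square$

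It remains to find a transcendence basis. For this we need a version, for several overlapping supports, of the algebraic independence of mutually generic extensions proved in [HwSh:1093]. It will follow from the invariance of our ultrafilters.

\textbf{Claim 14:} Let $A,A_1,\dots,A_n$ be supports, and let $\bar t\in M_A$ and $\bar x_i\in M_{A_i}$ be finite tuples of reals. Let $Z$ be a compact subset of a Euclidean space, coded in $V$, with $(\bar t,\bar x_1,\dots,\bar x_n)\in Z$. Then there are $\bar x_i'\in M_{A\cap A_i}$ with $(\bar t,\bar x_1',\dots,\bar x_n')\in Z$.

\textbf{Proof:} Let $C=A\cup A_1\cup\dots\cup A_n$. Fix a $\QQ_A$-name $\dot t$ and $\QQ_{A_i}$-names $\dot x_i$ for the tuples, and $r\in H\cap\QQ_C$ forcing $(\dot t,\dot x_1,\dots,\dot x_n)\in Z$. Let $R\in\omega$ bound the absolute values of the coordinates of the points of $Z$.

For $a\in I$ let $\dot\lambda_a$ be the canonical name for the generic label of $a$, a member of ${}^\theta\kappa$. These labels are forced to be distinct, and $\pi\dot\lambda_a=\dot\lambda_{\pi a}$. Let $\dot u_i$ name the tuple consisting of $i$ and the labels of a fixed finite list of generators of $A\cap A_i$. Thus $\pi\dot u_i$ and $\pi'\dot u_i$ have the same value iff $\pi$ and $\pi'$ agree on $A\cap A_i$. Suppressing evaluation by $G$, let $\Omega$ be the set of functions in $N$ which assign to each $\pi\dot u_i$ $(\pi\in\Gamma,\ 1\le i\le n)$ a tuple from $[-R,R]$ of the same length as $\bar x_i$. For each $\pi$ with $\pi(r\rest A)\in H$, consider the closed set
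\[
\Omega_\pi=\{f\in\Omega:(\pi\dot t,f(\pi\dot u_1),\dots,f(\pi\dot u_n))\in Z\}.
\]
Both $\Omega$ and the collection of these sets have names supported by $\emptyset$.

We check that this collection is forced to have the finite intersection property. Let $q$ be above $\pi_j(r\rest A)$ for $j<m$, and let $J$ be a support containing all the $\pi_jA$, with $q\in\PP_J$. For $b\in C\setminus A$ let $A(b)=\bigcap\{A_i:b\in A_i\}$. Form a structure from $J$ and $m$ copies of $C$ by the following identifications.

a. For $a\in A$, the $j$th copy of $a$ is identified with $\pi_ja$.

b. For $b\in C\setminus A$, the $j$th and $k$th copies of $b$ are identified iff $\pi_j$ and $\pi_k$ agree on $A\cap A(b)$.

When two copies of $b$ are identified in (b), so are the corresponding copies of every point of $A(b)\supseteq\cl(b)$. Hence the functions $F_\xi$ are well defined. The $j$th copy meets $J$ in $\pi_jA$. It meets the $k$th copy in the union of $\pi_jA\cap\pi_kA$ and the copies of some of the finitely many supports $A(b)$. So we have a finitely generated frame. Embed it into $I$ over $J$, and extend the resulting embeddings of $C$ to automorphisms $\rho_j$.

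Then $\rho_j\rest A=\pi_j\rest A$, and $\rho_j\rest A_i$ depends only on $\pi_j\rest(A\cap A_i)$. The conditions $\rho_jr$ agree at their common points outside $J$, and $(\rho_jr)\rest J=\pi_j(r\rest A)\le q$. So there is a condition above $q$ and all the $\rho_jr$. It forces that setting $f(\pi_j\dot u_i)=\rho_j\dot x_i$, and $f=\bar0$ elsewhere, defines a member of $\bigcap_{j<m}\Omega_{\pi_j}$. This proves the finite intersection property.

Apply Conclusion 13, with $E=\emptyset$, to $\mathcal P(\Omega)$ modulo the filter generated by the $\Omega_\pi$. We obtain an ultrafilter on $\Omega$ containing all these sets, with a name supported by $\emptyset$. Its pointwise limit $f$ also has such a name, and $f\in\Omega_{\mathrm{id}}$. The tuple $\bar x_i'=f(\dot u_i)$ has a name supported by $A\cap A_i$, so it lies in $M_{A\cap A_i}$ by Claim 7(b). $\square$

\textbf{Claim 15:} In $N$ there is a transcendence basis for the reals.

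\textbf{Proof:} Every support $A$ has a unique smallest generating set, consisting of the $a\in A$ which lie in no $I_{<b}$ with $b\in A$. Passing to a strictly smaller support removes some of these generators and replaces them by finitely many points of lower rank. This decreases the natural sum of the ordinals $\omega^{\rk(a)}$ over the generators. Hence the supports are well-founded under inclusion.

Let $L_A\in M_A$ be the field generated by the reals of the models $M_B$, for supports $B\subsetneq A$ (so $L_\emptyset$ is the field of rationals). For each listing $\bar a$ of the smallest generating set of $A$, choose a $\QQ_A$-name $\dot T_{\bar a}$ for a transcendence basis of $\mathbb R\cap M_A$ over $L_A$. The stabilizer of $\bar a$ is $\Gamma_A$, which fixes all $\QQ_A$-names. So, by making one choice in each orbit, we can ensure that $\pi\dot T_{\bar a}=\dot T_{\pi\bar a}$ for all $\pi\in\Gamma$. Let $T_A$ be the value of $\dot T_{\bar a}$ for the unique listing $\bar a$ whose generic labels are lexicographically increasing. Then $T=\bigcup_AT_A$ has a name supported by $\emptyset$, and so $T\in N$.

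By induction on $A$, every real of $M_A$ is algebraic over the field generated by $T$. By Claim 7(b), this covers all the reals of $N$.

Any finitely many distinct supports can be listed so that none is contained in an earlier one. So to prove that $T$ is algebraically independent, it suffices to show the following: if $A\not\subseteq A_i$ for $1\le i\le n$, then $T_A$ is algebraically independent over the field generated by the reals of $M_{A_1},\dots,M_{A_n}$.

Suppose not. Then there are a tuple $\bar t$ of distinct members of $T_A$, tuples $\bar x_i\in M_{A_i}$ and a rational polynomial $P$ such that, writing $\bar x=(\bar x_1,\dots,\bar x_n)$, we have $P(\bar t,\bar x)=0$ while some coefficient $Q(\bar x)$ of $P(\,\cdot\,,\bar x)$ is nonzero. Choose a rational $\varepsilon$ with $0<\varepsilon\le|Q(\bar x)|$. Let $Z$ be the set defined by $P=0$ and $|Q|\ge\varepsilon$ inside a closed rational box containing $(\bar t,\bar x)$. Claim 14 gives $\bar x_i'\in M_{A\cap A_i}$ with $(\bar t,\bar x')\in Z$. As $A\cap A_i\subsetneq A$, we see that $P(\,\cdot\,,\bar x')$ is a nonzero polynomial over $L_A$ vanishing at $\bar t$. This contradicts the choice of $T_A$. $\square$

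Claims 8, 9 and 15, together with Conclusion 13, prove both parts of the main result.

\bigskip
\textbf{\large References}

[BSWY] Mariam Beriashvili, Ralf Schindler, Liuzhen Wu and Liang Yu, Hamel bases and well-ordering the continuum, Proc. Amer. Math. Soc. 146 (2018), 3565--3573

[HaLe] James D. Halpern and Azriel L\'evy, The Boolean prime ideal theorem does not imply the axiom of choice, Proc. Sympos. Pure Math. 13, Part I, 1971

[He] Stephen H. Hechler, On the existence of certain cofinal subsets of ${}^\omega\omega$, Proc. Sympos. Pure Math. 13, Part II, 1974

[HwSh:1090] Haim Horowitz and Saharon Shelah, Can you take Toernquist's inaccessible away?, arXiv:1605.02419

[HwSh:1093] Haim Horowitz and Saharon Shelah, Transcendence bases, well-orderings of the reals and the axiom of choice, arXiv:1901.01508

[Je] Thomas Jech, Set theory, third edition, Springer, 2003

[KaSc] Asaf Karagila and Jonathan Schilhan, Geometric condition for Dependent Choice, arXiv:2212.10261

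[KoZa] Jacob Kowalczyk and Jind\v{r}ich Zapletal, More on the Boolean Prime Ideal Theorem, arXiv:2607.16747

[LaZa] Paul Larson and Jind\v{r}ich Zapletal, Geometric set theory, American Mathematical Society, 2020

[Ma] A. R. D. Mathias, Happy families, Ann. Math. Logic 12 (1977), 59--111

[Pa] Janusz Pawlikowski, The Hahn--Banach theorem implies the Banach--Tarski paradox, Fund. Math. 138 (1991)

[Pi] David Pincus, Adding dependent choice to the prime ideal theorem, Logic Colloquium 76, North-Holland, 1977

[Ra] Brian Ransom, On BPI in symmetric extensions Part 1, arXiv:2511.21684

[To] Asger T\"ornquist, Definability and almost disjoint families, Adv. Math. 330 (2018), 61--73

[Za] Jind\v{r}ich Zapletal, The Boolean Prime Ideal Theorem and Vitali Sets, arXiv:2609.17087

\end{document}
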